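\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}

\def\F{\mathbb{F}}
\def\MM{\mathbb{M}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\usepackage{hyperref}

\begin{document}

\title{Moonshine modulo $p$: Rigidity of replicable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the replication relations of monstrous moonshine as equations over the integers, and show that they detect the prime divisors of the order of the monster. Specifically, $J = j-744$ has a nonzero first-order replicable deformation in characteristic $p$ if and only if $p$ divides this order. Four other McKay-Thompson series detect in the same way the prime divisors of the orders of the baby monster, $Fi_{24}'$, $Co_1$, and $Suz$. Above an explicit small bound on $p$, we determine the universal deformation ring, and find that it is a ring of moonshine characters. The proofs rest on a general theorem with no modularity hypothesis: every replicable series over $\F_p$ has a finite set of ``supersingular points,'' and they are defined over $\F_{p^2}$.
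\end{abstract}

\maketitle

\tableofcontents

\subsubsection*{Introduction}

A replicable series is a formal series $f = q^{-1} + a_1q + a_2q^2 + \cdots$ whose coefficients satisfy a certain infinite system of polynomial equations. These equations can be written with integer coefficients, so they make sense over any commutative ring. We call a replicable series $f$ with integer coefficients rigid in characteristic $p$ if $u=0$ is the only element of $q\F_p[[q]]$ for which $f + \epsilon u$ is replicable over $\F_p[\epsilon]/(\epsilon^2)$. Rigidity is a property of one system of linear equations in the coefficients of $u$. Its definition involves no finite group and no modular curve of level $p$.

The earliest sign of moonshine was a coincidence between two lists of primes. Ogg showed in \cite{O75} that the supersingular $j$-invariants in characteristic $p$ all lie in $\F_p$ exactly when $X_0(p)/w_p$ has genus zero, and that this happens exactly for
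\[ p = 2,\ 3,\ 5,\ 7,\ 11,\ 13,\ 17,\ 19,\ 23,\ 29,\ 31,\ 41,\ 47,\ 59,\ 71. \]
He noticed that these are the primes dividing the order of the monster $\MM$, and asked for an explanation. Replicability arrived a few years later \cite{CN79, N84}. Borcherds proved in \cite{B92} that the McKay-Thompson series $T_g$ of all $g \in \MM$ are replicable, and the theorems of \cite{CG97} and \cite{C10} deduce the genus-zero property from relations of this kind. Both theorems concern solutions over the complex numbers, as does Norton's conjectural classification of replicable functions (see \cite{SS26} for a recent discussion).

Since Ogg's observation concerns characteristic $p$, we are led to two questions:
\begin{enumerate}
\item Carnahan asked in \cite{C10} how replicability is connected with group actions and with moduli of elliptic curves, and gave an answer over the complex numbers in terms of equivariant Hecke operators. In characteristic $p$, the main feature of the moduli space is its supersingular locus. Can this locus be recovered from the replication relations?
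\item An element $h \in \MM$ of order $p$ yields a replicable series $T_h \neq J$ that is congruent to $J$ modulo $p$, and hence an infinitesimal deformation of $J$ in characteristic $p$. An arbitrary infinitesimal deformation need not lift to characteristic zero, so no classification of complex solutions can rule out others. Does $J$ deform at any prime that does not divide $|\MM|$?
\end{enumerate}

We answer both questions. For the first, we show that if $f$ is any replicable series over $\F_p$, then $(q\,df/dq)^{p-1}$ is a rational function of $f$, and its finite poles are double, have no residue, and lie in $\F_{p^2}$ (Theorem \ref{thm:ss}). When $f=J$ and $p \geq 5$, the poles are the supersingular points other than $j=0$ and $j=1728$. Whenever $p \geq 5$ and there are at least three poles, we show that the first-order deformations of $f$ form a space of dimension at most one, and that this space is zero unless Frobenius acts on the poles by a M\"obius transformation (Theorem \ref{thm:def}). In this way, a condition of Ogg's type comes directly out of the replication relations.

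For the second, our main result is that $J$ is rigid in characteristic $p$ if and only if $p$ does not divide $|\MM|$. More generally, for $g$ in any of the classes 1A, 2A, 3A, 2B, 3B, the series $T_g$ is rigid in characteristic $p$ if and only if $p$ does not divide $|C_\MM(g)|$ (Theorem \ref{thm:main}). For $p$ at least $37$, $29$, $19$, $13$, $11$ respectively, the whole universal deformation ring of $T_g$ is accounted for by elements of the monster (Theorem \ref{thm:ring}).

These results do not settle Ogg's question in full. They show that replicability is obstructed, already to first order, at every prime outside the list, but they do not construct the elements of the monster at the primes in the list. We also do not determine the deformation rings at the small primes, or the exact set of non-rigid primes for the other conjugacy classes.

Several ingredients have precedents. For modular functions, the link between $U_p$ and the supersingular locus goes back to Deligne, Dwork, and Koike \cite{D69, K73}. The function $(q\,df/dq)^{p-1}$ encodes a differential of the kind that Ihara attached to congruence relations in \cite{I74}, and for $j$ its polar coefficients are closely related to the quantities in \cite{dS94}. The closest work in moonshine is that of Duncan and Ono \cite{DO16}, who recover supersingular $j$-invariants from $T_h$ for $h$ of order $p$. Aricheta \cite{A19} extended Ogg's observation to centralizers, and Duncan and Swisher \cite{DS26} expressed the exponents in $|\MM|$ of the primes $p>3$ through congruences between Hauptmoduln. These papers begin with functions that are known to be modular. Our deformations are arbitrary formal series, and the main task is to prove that they are rational functions of $f$ and to locate their poles. Our last step, from the action of Frobenius to a list of primes, is Ogg's argument.

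\subsubsection*{Summary} Section 1 sets up replicability over rings, and produces deformations from elements of the monster. Section 2 attaches supersingular points to a replicable series over $\F_p$. Section 3 contains the general theorem on deformations. Neither section 2 nor section 3 uses modular functions. In section 4, we specialize to the five McKay-Thompson series and prove the main theorem. In section 5, we compute their deformation rings.

\section{Replicability over rings}

Let $f = q^{-1} + \sum_{n>0} a_nq^n$, where the $a_n$ are for the moment indeterminates. As in \cite{N84}, we define the Grunsky coefficients $H_{m,n} = H_{n,m}$ and the Faber polynomials $\Phi_n$ by
\[ \sum_{m,n>0} H_{m,n}q_1^mq_2^n = -\log \frac{f(q_1)-f(q_2)}{q_1^{-1}-q_2^{-1}}, \qquad \sum_{n>0} \Phi_n(z)\frac{q^n}{n} = -\log \big(q(f(q)-z)\big). \]
The polynomial $\Phi_n$ is monic of degree $n$, has coefficients in $\Z[a_1,a_2,\dots]$, and satisfies
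\begin{equation} \label{eq:faber}
\Phi_n(f) = q^{-n} + n\sum_{m>0} H_{m,n}q^m.
\end{equation}
We also define polynomials $F_n$ over $\Z[a_1,a_2,\dots]$ by
\begin{equation} \label{eq:F}
\frac{1}{f(q)-z} = \sum_{n>0} F_n(z)q^n,
\end{equation}
so that $\Phi_n' = nF_n$. By \eqref{eq:faber}, both $nH_{m,n}$ and $mH_{m,n}$ have integer coefficients, and hence so does $\gcd(m,n)H_{m,n}$.

\begin{defn} A series $f = q^{-1} + \sum_{n>0} a_nq^n$ over a commutative ring is replicable if the value of $\gcd(m,n)H_{m,n}$ depends only on $mn$ and $\gcd(m,n)$.
\end{defn}

Over subrings of the complex numbers, this is the notion used in section 5 of \cite{C10}. Over an $\F_p$-algebra, $H_{m,n}$ itself is defined whenever $p \nmid \gcd(m,n)$, and our rigidity arguments will only use the following part of the definition.

\begin{defn} A double series $\sum_{m,n>0} X_{m,n}q_1^mq_2^n$ is $p$-symmetric if $X_{pm,n} = X_{m,pn}$ whenever $p \nmid mn$. A series $f = q^{-1}+O(q)$ over an $\F_p$-algebra is $p$-symmetric if $H_{pm,n} = H_{m,pn}$ whenever $p \nmid mn$.
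\end{defn}

For such $m$ and $n$, the integer $\gcd(pm,n) = \gcd(m,pn)$ is prime to $p$. Replicable series over $\F_p$-algebras are therefore $p$-symmetric.

To describe the variation of the $H_{m,n}$, we attach to each power series $u$ without constant term the double series
\[ B_u = \frac{u(q_1)-u(q_2)}{f(q_2)-f(q_1)}. \]
It is divisible by $q_1q_2$, and its coefficients are integer polynomials in those of $f$ and $u$.

\begin{lem} \label{lem:vary}
Let $p$ be odd, and let $f$ be a $p$-symmetric series over $\F_p$. Then $f+\epsilon u$ is $p$-symmetric over $\F_p[\epsilon]/(\epsilon^2)$ if and only if $B_u$ is $p$-symmetric. If $f + \epsilon u + \epsilon^2 v$ is $p$-symmetric over $\F_p[\epsilon]/(\epsilon^3)$, then $B_v + \frac12 B_u^2$ is also $p$-symmetric.
\end{lem}
\begin{proof}
Replacing $f$ by $f+\epsilon u+\epsilon^2v$ multiplies $f(q_1)-f(q_2)$ by $1-\epsilon B_u-\epsilon^2B_v$. With indeterminate coefficients over $\Q$, this adds $\epsilon B_u + \epsilon^2(B_v+\frac12B_u^2)$ to $\sum H_{m,n}q_1^mq_2^n$, modulo $\epsilon^3$. When $p \nmid \gcd(m,n)$, the coefficient of $q_1^mq_2^n$ in this identity is an identity of $p$-integral polynomials, so we may reduce it modulo $p$.
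\end{proof}

We use the following facts from \cite{B92}. The series $T_g$ are the graded characters of a faithful representation of $\MM$, they have integer coefficients, and $T_1=J$. Each $T_g$ is replicable, and determines each $T_{g^n}$ as its $n$th replicate.

\begin{lem} \label{lem:exist}
If $g \in \MM$ and $p$ divides $|C_\MM(g)|$, then $T_g$ is not rigid in characteristic $p$.
\end{lem}
\begin{proof}
If $p$ divides the order of $g$, let $g'$ be the prime-to-$p$ part of $g$. Otherwise, let $g' = gh$, where $h \in C_\MM(g)$ has order $p$. In both cases, $g$ and $g'$ have the same prime-to-$p$ part, so $T_{g'} \equiv T_g \pmod p$. The order of $g$ is the least $n$ with $T_{g^n}=J$, so it is determined by $T_g$. Since $g$ and $g'$ have different orders, we have $T_{g'} = T_g + p^eu$ with $e \geq 1$ and $u \not\equiv 0 \pmod p$.

Each replication relation is an integer polynomial that vanishes at both $T_g$ and $T_{g'}$. Taylor expansion shows that its derivative at $T_g$ in the direction $u$ is divisible by $p^e$. Thus $T_g+\epsilon u$ is replicable over $\F_p[\epsilon]/(\epsilon^2)$.
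\end{proof}

We define rigidity in characteristic zero using $\Q[\epsilon]/(\epsilon^2)$.

\begin{lem} \label{lem:zero}
If a replicable series with integer coefficients is rigid in some positive characteristic, then it is rigid in characteristic zero.
\end{lem}
\begin{proof}
We use the arithmetic fact behind Norton's basis theorem \cite{N84, C94}: every integer $N>24$ can be written as $m+n$, where there is a pair $r,s$ with $rs=mn$, $\gcd(r,s)=\gcd(m,n)$, and $r+s<N$. Let $u = \sum u_nq^n$ be a first-order deformation over $\Q$. The coefficient of $q_1^mq_2^n$ in $B_u$ is $u_{m+n-1}$ plus an integer combination of earlier coefficients. Hence each $u_n$ with $n>23$ is an integer combination of earlier ones, and $u$ has bounded denominators. If $u \neq 0$, we may scale it to have coprime integer coefficients, and it then gives a nonzero deformation in every characteristic.
\end{proof}

\section{Supersingular points}

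Let $f = q^{-1}+O(q)$ be a series over $\F_p$, and let $k$ be an algebraic closure of $\F_p$. We write $x$ for $f$ when we regard it as a coordinate, so $k((q)) = k((x^{-1}))$, and we set $K = k(x)$. A prime denotes $d/dx$. Each $u \in k((q))$ is uniquely a sum $u_+ + u_-$ with $u_+ \in k[x]$ and $u_- \in qk[[q]]$, and we write $\Res u$ for its coefficient of $x^{-1}$. We define $k$-linear operators $U$ and $C$, and a series $\rho$, by
\[ U\Big(\sum c_nq^n\Big) = \sum c_{pn}q^n, \qquad C\Big(\sum c_nx^n\Big) = \sum c_{pn+p-1}x^n, \qquad \rho = \Big(q\frac{df}{dq}\Big)^{p-1}. \]
The leading term of $\rho$ is $x^{p-1}$. Since $f(q)^p = f(q^p)$, we have $U(\phi(x^p)u) = \phi(x)U(u)$ for all $\phi \in K$. The same identity holds for $C$.

\begin{lem} \label{lem:cartier}
Let $u \in k((q))$ and $\phi \in k[x]$.
\begin{enumerate}
\item $Uu = C(\rho u)$, and $\Res(\phi \cdot Uu) = \Res(\rho\, \phi(x^p)u)$.
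\item If $u \in qk[[q]]$, then the coefficient of $q^n$ in $u$ is $\Res(F_nu)$.
\item $F_{pn} = (\rho\,F_n(x^p))_+$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first statement, by linearity and continuity we may assume $u \in \F_p((q))$. The Cartier operator $\mathcal{C}$ on differential forms is independent of the coordinate, so $\mathcal{C}(u\,dq/q) = (Uu)\,dq/q$ and $\mathcal{C}(u\,dx) = (Cu)\,dx$. It also satisfies $\mathcal{C}(w^p\alpha) = w\,\mathcal{C}(\alpha)$. Taking $w = q\,df/dq$, we have $dq/q = w^{-1}dx = w^{-p}\rho\,dx$, and this gives $Uu = C(\rho u)$. The residue formula follows from $\Res \circ\, C = \Res$.

By \eqref{eq:F}, the coefficient of $q^n$ in $x^{-i-1}$ is the coefficient of $z^i$ in $F_n(z)$, which proves the second statement. The first two statements give $\Res(F_{pn}u) = \Res(\rho F_n(x^p)u)$ for all $u \in qk[[q]]$, and this implies the third.
\end{proof}

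\begin{thm} \label{thm:ss}
A series $f = q^{-1}+O(q)$ over $\F_p$ is $p$-symmetric if and only if
\[ \rho_- = \sum_{s \in \F_{p^2}} \frac{r_s}{(x-s)^2} \]
for some constants satisfying $r_{s^p} = r_s$. In particular, if $f$ is replicable, then $\rho$ is a rational function of $f$.
\end{thm}
\begin{proof}
Consider the bilinear form $\beta(\psi,\chi) = \Res(\chi' \cdot U\psi)$ on $k[x]$. If $p \nmid mn$, then \eqref{eq:faber} and Lemma \ref{lem:cartier} give $\beta(\Phi_n,\Phi_m) = mnH_{pm,n}$. The form vanishes when either argument lies in $k[x^p]$, and the $\Phi_n$ with $p \nmid n$ span a complement to $k[x^p]$. Therefore $f$ is $p$-symmetric if and only if $\beta$ is symmetric. Setting $\lambda(\psi) = \Res(\rho\psi)$, we can write this condition as
\begin{equation} \label{eq:lambda}
\lambda\big(\psi(x)\chi'(x^p)\big) = \lambda\big(\chi(x)\psi'(x^p)\big) \quad \text{for all } \psi,\chi \in k[x].
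\end{equation}

The asserted formula for $\rho_-$ is equivalent to $\lambda(\psi) = \sum_s r_s\psi'(s)$. If it holds, then the left side of \eqref{eq:lambda} is $\sum_s r_s\psi'(s)\chi'(s^p)$, which is symmetric in $\psi$ and $\chi$.

Conversely, assume \eqref{eq:lambda}, and set $\nu(\phi) = \lambda(x\phi(x^p))$. Taking $\chi = x$ gives $\lambda(\psi) = \nu(\psi')$. Applying this to $\psi = x\phi(x^p)$ gives
\begin{equation} \label{eq:nu}
\nu(\phi) = \nu(\phi(x^p)).
\end{equation}
Now take $\psi = x\phi(x^p)$ and $\chi = x^{p^2+1}$ in \eqref{eq:lambda}. Rewriting both sides in terms of $\nu$, we get
\[ \nu\big(x^{p^3}\phi(x^p)\big) = \nu\big(x^{p^2}\phi(x^{p^2})\big). \]
By \eqref{eq:nu}, this says $\nu(x^{p^2}\phi) = \nu(x\phi)$. Thus $\nu$ factors through $k[x]/(x^{p^2}-x)$, so $\nu(\phi) = \sum_{s \in \F_{p^2}} r_s\phi(s)$ for some constants $r_s$. Equation \eqref{eq:nu} gives $r_{s^p}=r_s$.
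\end{proof}

\begin{defn} The supersingular set $\Sigma$ of a $p$-symmetric series over $\F_p$ is the set of $s \in \F_{p^2}$ with $r_s \neq 0$. For $s \in \Sigma$, we write $\bar s = s^p$, and we define $\kappa_s$ by
\[ \rho = r_s\big((x-s)^{-2} + \kappa_s + O(x-s)\big). \]
We set $\omega = \rho\,dx$, and let $Z$ be the set of points of $\PP^1(k) \setminus \Sigma$ at which the order of $\omega$ is not divisible by $p$.
\end{defn}

For $z \in k$, let $e_z = (x-z)^{-1}$, and let $P_z$ be the span of the positive powers of $e_z$. The rational functions vanishing at infinity form the space $P = \bigoplus_z P_z$. Let $W \subset P$ be the span of the $e_s$ with $s \in \Sigma$.

\begin{lem} \label{lem:U}
Let $f$ be $p$-symmetric, with $p$ odd. Then $U$ preserves $K$, $P$, and $W$. For $u \in P_z$ and $s \in \Sigma$, we have
\[ Uu - \sum_{t \in \Sigma,\ t \neq z} r_tu'(t)e_{\bar t} \in P_{z^p}, \qquad Ue_s = r_s\kappa_se_{\bar s} - \sum_{t \in \Sigma,\ t \neq s} \frac{r_t}{(t-s)^2}e_{\bar t}. \]
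\end{lem}
\begin{proof}
The operator $C$ preserves $k[x]$. It annihilates derivatives, so $C(e_z^n)=0$ unless $n \equiv 1 \pmod p$. Since $e_z^{pi+1} = (x-z)^{p-1}(x^p-z^p)^{-i-1}$, we have $C(e_z^{pi+1}) = e_{z^p}^{i+1}$. We now apply $C$ to the partial fraction expansion of $\rho u$. If $u$ is regular at $t \in \Sigma$, then the polar part of $\rho u$ at $t$ is $r_t(u(t)e_t^2 + u'(t)e_t)$. The polar part of $\rho e_s$ at $s$ is $r_s(e_s^3+\kappa_se_s)$. Finally, if $u \in qk[[q]]$, then $Uu \in qk[[q]]$ has no polynomial part.
\end{proof}

\section{Deformations}

In this section, $p \geq 5$, and $f$ is a $p$-symmetric series over $\F_p$. We view $P \otimes P$ as a subspace of $k[[q_1,q_2]]$. We write $U_i$ and $\partial_i$ for $U$ and $d/dx$ acting in the $i$th variable. A double series $X$ is $p$-symmetric if and only if
\begin{equation} \label{eq:sym}
\partial_1\partial_2(U_1X - U_2X) = 0.
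\end{equation}
From the definition of $B_u$, we find
\begin{equation} \label{eq:hankel}
B_{e_z^n} = \sum_{i=1}^n e_z^i \otimes e_z^{n+1-i}.
\end{equation}
Taking $z=0$ and using the second part of Lemma \ref{lem:cartier}, we see that the coefficient of $q_2^n$ in $B_u$ is $(F_nu)_-$. This holds first when $u$ is a power of $x^{-1}$, and then for all $u \in qk[[q]]$ by continuity.

\begin{lem} \label{lem:rational}
Suppose $\Sigma$ is nonempty. Let $u \in qk[[q]]$ and $Y \in P \otimes P$. If $B_u+Y$ is $p$-symmetric, then $u \in P$.
\end{lem}
\begin{proof}
Let $X_n$ be the coefficient of $q_2^n$ in $B_u+Y$, so $X_n \equiv F_nu$ modulo $K$. By hypothesis, $(UX_n - X_{pn})' = 0$ when $p \nmid n$. Both $U$ and $d/dx$ preserve $K$, so the third part of Lemma \ref{lem:cartier} gives
\begin{equation} \label{eq:modK}
\big(U(\phi u) - (\rho\,\phi(x^p))_+\,u\big)' \in K
\end{equation}
for $\phi = F_n$ with $p \nmid n$. These $F_n = \Phi_n'/n$ span the space of derivatives of polynomials, so \eqref{eq:modK} holds for every such derivative $\phi$. Since $(x-s)^p$ divides $\phi(x^p)-\phi(\bar s)$, we have
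\[ (\rho\,\phi(x^p))_+ = \rho\,\phi(x^p) - \sum_{s \in \Sigma} r_s\phi(\bar s)e_s^2. \]
We take $\phi = x^{np^2}$, the derivative of $x^{np^2+1}$. Then \eqref{eq:modK} becomes
\[ (x^p)^n\,(Uu)' - (x^{p^3})^n\,(\rho u)' + \sum_{s \in \Sigma} \bar s^{\,n}\,r_s(e_s^2u)' \in K \qquad \text{for all } n \geq 0. \]
This is a Vandermonde system in the $K$-vector space $k((q))/K$, because $x^p$, $x^{p^3}$, and the $\bar s$ are distinct elements of $K$. Hence $(\rho u)'$ and each $(e_s^2u)'$ lie in $K$.

Fix $s \in \Sigma$, and let $w = (x-s)^2\rho$. Then $w'e_s^2u = (\rho u)' - w\,(e_s^2u)' \in K$. The leading term of $w$ is $x^{p+1}$, so $w' \neq 0$, and $u \in K$.
\end{proof}

The next lemma locates the poles. We allow some extra terms, so that it also applies to second-order deformations.

\begin{lem} \label{lem:poles}
Suppose $|\Sigma| \geq 3$. Let $u \in qk[[q]]$, $d_s \in k$, and $Y \in W \otimes W$, and suppose that
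\[ X = B_u + \sum_{s \in \Sigma} d_s\,e_s^2 \otimes e_s^2 + Y \]
is $p$-symmetric. Then $u \in W$, and all $d_s$ vanish.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rational}, $u$ is a finite sum $\sum_z u_z$ with $u_z \in P_z$. Set $d_z=0$ for $z \notin \Sigma$, and let $X_z = B_{u_z} + d_ze_z^2 \otimes e_z^2$. By \eqref{eq:hankel}, $X_z \in P_z \otimes P_z$, and $X = \sum_z X_z + Y$.

Fix $z \in k$ and $t \in \Sigma \setminus \{z\}$. We use Lemma \ref{lem:U} to find the component of $U_1X-U_2X$ in $P_{\bar t} \otimes P_z$. There are three contributions:
\begin{enumerate}
\item $U_1X_z$ contributes $r_te_{\bar t} \otimes G_t$, where $G_t \in P_z$ is obtained from $\partial_1X_z$ by setting the first variable equal to $t$. Here we use $\bar t \neq z^p$.
\item $U_2X_{\bar t}$ contributes an element of $P_{\bar t} \otimes (W \cap P_z)$. Here we use $z \neq \bar t^{\,p}$.
\item $U_1Y-U_2Y$ lies in $W \otimes W$, so it also contributes an element of $P_{\bar t} \otimes (W \cap P_z)$.
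\end{enumerate}
Since $e_{\bar t}' \neq 0$, equation \eqref{eq:sym} shows that $G_t'$ is zero if $z \notin \Sigma$, and is a multiple of $e_z^2$ if $z \in \Sigma$. Explicitly,
\[ G_t = u_z'(t)e_t + (u_z(t)-u_z)e_t^2 - 2d_z(t-z)^{-3}e_z^2, \]
so $-G_t$ has the same polar part at $z$ as
\begin{equation} \label{eq:polar}
ue_t^2 + 2d_z(t-z)^{-3}e_z^2.
\end{equation}
It follows that $(ue_t^2)'$ is regular at $z$ if $z \notin \Sigma$, and has a pole of order at most $3$ at $z$ if $z \in \Sigma$.

Since $|\Sigma| \geq 3$, we can apply this to two distinct points $t_1,t_2 \in \Sigma \setminus \{z\}$. The function $w = e_{t_2}^2/e_{t_1}^2$ is regular at $z$, with $w'(z) \neq 0$, and
\[ w'\,ue_{t_1}^2 = (ue_{t_2}^2)' - w\,(ue_{t_1}^2)'. \]
Therefore $u$ has no poles outside $\Sigma$, and has a pole of order at most $3$ at each $z \in \Sigma$.

For $z \in \Sigma$, we now know that $G_t$ has a pole of order less than $p$, while $G_t'$ has at most a double pole. Hence $G_t$ has at most a simple pole. By \eqref{eq:polar}, $u$ has at most a double pole at $z$, and its coefficient $c$ of $e_z^2$ satisfies $c(t-z)+2d_z = 0$. This holds for both $t_1$ and $t_2$, so $c = d_z = 0$.
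\end{proof}

\begin{thm} \label{thm:def}
Let $p \geq 5$, and let $f$ be a $p$-symmetric series over $\F_p$ with $|\Sigma| \geq 3$. Let $D$ be the space of $u \in q\F_p[[q]]$ such that $f+\epsilon u$ is $p$-symmetric over $\F_p[\epsilon]/(\epsilon^2)$.
\begin{enumerate}
\item $D$ has dimension at most one, and no nonzero element of $D$ extends to a $p$-symmetric series over $\F_p[\epsilon]/(\epsilon^3)$.
\item If $D \neq 0$, then there is a M\"obius transformation $\mu$ with $\mu(s) = s^p$ for all $s \in \Sigma$.
\item If $D \neq 0$ and $|\Sigma| \geq |Z|$, then $\ord_{\mu(z)}\omega \equiv \ord_z\omega \pmod p$ for all $z \in \PP^1(k)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $u \in D$. By Lemmas \ref{lem:vary} and \ref{lem:poles}, we can write $u = \sum_{s \in \Sigma} b_sr_se_s$, so that $B_u = \sum_s b_sr_s\,e_s \otimes e_s$. Differentiation is injective on $W$, so \eqref{eq:sym} says $U_1B_u = U_2B_u$. We compare coefficients of $e_{\bar t} \otimes e_s$ using Lemma \ref{lem:U}, and divide by $r_sr_t = r_{\bar s}r_{\bar t}$. This yields
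\begin{align}
b_s(\bar s-\bar t)^2 &= b_{\bar t}\,(s-t)^2 \qquad (s \neq t), \label{eq:off} \\
b_s\kappa_s &= b_{\bar s}\,\kappa_{\bar s}. \label{eq:diag}
\end{align}

Suppose $b_s=0$ for some $s$. By \eqref{eq:off}, $b$ vanishes on $\Sigma \setminus \{\bar s\}$. Repeating the argument from a point outside $\{s,\bar s\}$, we find that $b_{\bar s}=0$ as well. Thus $\dim D \leq 1$, and every $b_s$ is nonzero when $u \neq 0$. Since $e_se_t \in W$ for $s \neq t$, we have
\[ B_u^2 \equiv \sum_{s \in \Sigma} b_s^2r_s^2\,e_s^2 \otimes e_s^2 \pmod{W \otimes W}. \]
By Lemma \ref{lem:poles}, $B_v+\frac12B_u^2$ can only be $p$-symmetric if $u=0$. Together with Lemma \ref{lem:vary}, this proves the first statement.

From now on, assume $u \neq 0$. Let
\[ \gamma = \frac{(s_1-t_1)(s_2-t_2)}{(s_1-t_2)(s_2-t_1)} \]
be the cross-ratio of four distinct points of $\Sigma$. By \eqref{eq:off}, $\gamma^{2p} = \gamma^2$. The same holds for $1-\gamma$, which is the cross-ratio of these points in another order. If $\gamma^p = -\gamma$, then $(1+\gamma)^2 = (1-\gamma)^2$, which is impossible since $\gamma \neq 0$. Hence Frobenius preserves all cross-ratios of points of $\Sigma$. The M\"obius transformation $\mu$ that agrees with Frobenius at three points of $\Sigma$ therefore agrees with it on all of $\Sigma$. This proves the second statement.

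Every M\"obius transformation satisfies
\begin{equation} \label{eq:mobius}
(\mu(x)-\mu(s))^2 = \mu'(x)\mu'(s)(x-s)^2.
\end{equation}
Thus \eqref{eq:off} says $b_s\mu'(s) = b_{\bar t}/\mu'(t)$ for $s \neq t$. For distinct $s,t,z \in \Sigma$, we get
\[ b_s\mu'(s) = b_{\bar t}/\mu'(t) = b_z\mu'(z) = b_{\bar s}/\mu'(s), \]
so \eqref{eq:diag} becomes $\kappa_s = \mu'(s)^2\kappa_{\bar s}$. Using \eqref{eq:mobius} again, we expand $\mu^*\omega$ at $s$:
\[ \mu^*\omega = r_{\bar s}\left(\frac{1}{\mu'(s)(x-s)^2} + \kappa_{\bar s}\mu'(s) + O(x-s)\right)dx = \frac{1 + O((x-s)^3)}{\mu'(s)}\,\omega. \]
Let $Q$ be the rational function $\mu^*\omega/\omega$. We have shown that $dQ/Q$ vanishes to order at least two at each point of $\Sigma$. On the other hand, the poles of $dQ/Q$ are simple, and occur exactly where the order of $Q$ is not divisible by $p$. They therefore lie in $Z \cup \mu^{-1}(Z)$. A nonzero differential on $\PP^1$ with at most $2|Z|$ simple poles has at most $2|Z|-2$ zeros. If $|\Sigma| \geq |Z|$, we conclude that $dQ/Q = 0$, so the order of $Q$ at every point is divisible by $p$.
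\end{proof}

\section{McKay-Thompson series}

Let $g \in \MM$ lie in one of the classes 1A, 2A, 3A, 2B, 3B, and let $N$ be its order. Then $T_g$ is a coordinate on a genus-zero modular curve $X_g$. This curve is $X_0(N)$ for 1A, 2B, 3B, and is the Fricke quotient $X_0(N)/w_N$ for 2A, 3A. For $N=2,3$, let $y = (\eta(\tau)/\eta(N\tau))^{24/(N-1)}$. Up to additive constants, $T_{N\mathrm{B}} = y$ and $T_{N\mathrm{A}} = y + N^{12/(N-1)}/y$. The maps to the $j$-line are
\[ \begin{aligned}
j &= \frac{(y+256)^3}{y^2} = 1728 + \frac{(y+64)(y-512)^2}{y^2} && (N=2), \\
j &= \frac{(y+27)(y+243)^3}{y^3} = 1728 + \frac{(y^2-486y-19683)^2}{y^3} && (N=3).
\end{aligned} \]
These maps, and the quotient maps by $w_N$, have the same ramification in each characteristic $p \geq 5$ as in characteristic zero.

Each $X_g$ has three special points, by which we mean elliptic points and cusps. We let $n(z)$ be the order of $z$ if $z$ is elliptic, $\infty$ if $z$ is a cusp, and $1$ otherwise. One special point is the cusp $x=\infty$. The table gives the values of $n$ at the other two, together with a prime $p_g$ and the centralizer of $g$ \cite{ATLAS}.
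\[ \begin{array}{c|c|c|c|c}
\text{class} & (n_1,n_2) & p_g & C_\MM(g) & \text{primes } p \geq p_g \text{ dividing } |C_\MM(g)| \\ \hline
\text{1A} & (2,3) & 37 & \MM & 41,\ 47,\ 59,\ 71 \\
\text{2A} & (2,4) & 29 & 2.B & 31,\ 47 \\
\text{3A} & (2,6) & 19 & 3.Fi_{24}' & 23,\ 29 \\
\text{2B} & (2,\infty) & 13 & 2^{1+24}.Co_1 & 13,\ 23 \\
\text{3B} & (3,\infty) & 11 & 3^{1+12}.2.Suz & 11,\ 13
\end{array} \]
In each row, every prime less than $p_g$ divides $|C_\MM(g)|$.

\begin{lem} \label{lem:orders}
Let $p \geq p_g$, and let $f$ be the reduction of $T_g$ modulo $p$. Then $\Sigma$ is the set of non-special points of $X_g(k)$ that come from supersingular elliptic curves, and $|\Sigma| \geq 3 \geq |Z|$. For all $z \in \PP^1(k)$,
\[ (1+\ord_z\omega)^2 \equiv n(z)^{-2} \pmod p, \]
where $\infty^{-1} = 0$.
\end{lem}
\begin{proof}
Let $\delta(z)$ be $1$ if $z$ comes from a supersingular curve, and $0$ otherwise. This is well defined on the Fricke quotients, since supersingularity is invariant under isogeny. We claim that for $z \neq \infty$,
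\begin{equation} \label{eq:ord}
\ord_z\rho = (p-1)\left(1-\frac{1}{n(z)}\right) - \frac{2\delta(z)}{n(z)}.
\end{equation}
For $f=J$, we have $q\,dj/dq = -jE_6/E_4$ and $E_{p-1} \equiv 1 \pmod p$, so $\rho$ is the modular function $(jE_6/E_4)^{p-1}E_{p-1}^{-2}$. The reduction of $E_{p-1}$ is the Hasse invariant. On the moduli stack, it has simple zeros at the supersingular points and no other zeros (\cite{KM85}, section 12.4). Likewise, $E_4$ and $E_6$ have simple zeros over $j=0$ and $j=1728$. A simple zero on the stack has order $1/n(z)$ on the $j$-line, and \eqref{eq:ord} follows.

Now let $\pi$ be one of the maps above, and write $\rho_1$ and $\rho_2$ for the functions attached to its source and target. By the chain rule, $\rho_2 \circ \pi = (\pi')^{p-1}\rho_1$. If $z$ is not a cusp, then $\pi$ is tamely ramified at $z$ with index $d = n(\pi(z))/n(z)$, so
\[ d \cdot \ord_{\pi(z)}\rho_2 = (p-1)(d-1) + \ord_z\rho_1. \]
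Hence \eqref{eq:ord} holds at $z$ if and only if it holds at $\pi(z)$. At the cusp $y=0$, where $j$ has a pole of order $N$, the chain rule gives $\ord\rho_1 = p-1$. This proves \eqref{eq:ord} in all five cases.

The right side of \eqref{eq:ord} is positive at the special points, and equals $-2\delta(z)$ elsewhere. This identifies $\Sigma$, and shows that $Z$ consists of special points. It also gives the congruence for $z \neq \infty$, and at infinity we have $\ord_\infty\omega = -p-1$. Finally, the orders in \eqref{eq:ord} add up to $p-1$, and $1/n_1+1/n_2<1$, so
\[ |\Sigma| > \frac{p-1}{2}\left(1-\frac{1}{n_1}-\frac{1}{n_2}\right) - 1. \]
The right side is at least $2$ when $p \geq p_g$.
\end{proof}

The next lemma is due to Ogg when $g=1$, and the other cases follow by his method (compare \cite{A19}).

\begin{lem} \label{lem:ogg}
Let $p \geq p_g$. Let $\mu$ be the identity, or $w_N$ if $g$ lies in 2B or 3B. If Frobenius agrees with $\mu$ on the supersingular points of $X_g$, then $p$ divides $|C_\MM(g)|$.
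\end{lem}
\begin{proof}
By \cite{DR73}, the reduction of $X_0(Np)$ modulo $p$ consists of two copies of $X_0(N)$ crossing at the supersingular points. The involution $w_N$ preserves the copies, while $w_p$ exchanges them and acts on the crossing points by Frobenius. Since $X_0(N)$ has genus zero, the space of weight two cusp forms of level $Np$ is isomorphic, as a representation of the Atkin-Lehner group, to the first homology of the dual graph. This is the space of functions with sum zero on the supersingular points of $X_0(N)$, and $w_p$ acts on it by the negative of Frobenius.

Let $A$ be the group generated by $w_p\mu$, together with $w_N$ if $g$ lies in 2A or 3A. An $A$-invariant element is a function on the supersingular points of $X_g$ that changes sign under the composite of Frobenius and $\mu$. By hypothesis, this composite is the identity, so the function is zero. Thus $X_0(Np)/A$ has genus zero.

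For 1A, 2A, and 3A, the group $A$ is the full Atkin-Lehner group, and the quotients of genus zero are known \cite{O75, K77, CN79}. For primes $p \geq 5$, they occur exactly when
\[ \begin{aligned}
N=1&: \quad p \leq 31 \text{ or } p = 41, 47, 59, 71, \\
N=2&: \quad p \leq 23 \text{ or } p = 31, 47, \\
N=3&: \quad p \leq 17 \text{ or } p = 23, 29.
\end{aligned} \]
For 2B and 3B, the group $A$ has order two and $X_0(Np)$ has genus at least two, so $X_0(Np)$ is hyperelliptic. By Ogg's classification of the hyperelliptic curves $X_0(M)$ \cite{O74}, the only possibilities with $p \geq p_g$ are $2p = 26, 46$ and $3p = 33, 39$. In every case, $p$ appears in the last column of the table.
\end{proof}

\begin{thm} \label{thm:main}
Let $g \in \MM$ lie in one of the classes 1A, 2A, 3A, 2B, 3B, and let $p$ be a prime. Then $T_g$ is rigid in characteristic $p$ if and only if $p$ does not divide $|C_\MM(g)|$. Furthermore, $T_g$ is rigid in characteristic zero. In particular, the characteristics in which $J$ has a nonzero first-order replicable deformation are exactly the prime divisors of $|\MM|$.
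\end{thm}
\begin{proof}
If $p$ divides $|C_\MM(g)|$, then $T_g$ is not rigid, by Lemma \ref{lem:exist}. Conversely, suppose $T_g$ is not rigid in characteristic $p$. All primes below $p_g$ divide $|C_\MM(g)|$, so we may assume $p \geq p_g$. By Theorem \ref{thm:def} and Lemma \ref{lem:orders}, there is a M\"obius transformation $\mu$ that agrees with Frobenius on $\Sigma$ and preserves the function $n(z)^{-2}$ modulo $p$.

Since $p \geq 11$, distinct values of $n$ on $X_g$ give distinct values of $n^{-2}$ modulo $p$. Hence $\mu$ permutes the three special points and preserves their orders. For 1A, 2A, and 3A, this forces $\mu$ to be the identity. For 2B and 3B, either $\mu$ is the identity, or it fixes the elliptic point and exchanges the cusps, in which case it is $w_N$. In all cases, the elliptic points are fixed by $\mu$ and are defined over $\F_p$. Therefore $\mu$ agrees with Frobenius on all supersingular points of $X_g$, and $p$ divides $|C_\MM(g)|$ by Lemma \ref{lem:ogg}.

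Rigidity in characteristic zero now follows from Lemma \ref{lem:zero}.
\end{proof}

\noindent\textbf{Remark:} For $J$ and $p = 41, 47, 59, 71$, equation \eqref{eq:off} says that all $b_s$ are equal. The deformations are then the multiples of $\sum_s r_se_s = UJ$, which is the function studied in \cite{DO16}.

\section{Deformation rings}

Let $\mathcal{R}$ be the quotient of $\Z[a_1,a_2,\dots]$ by the replication relations, so that homomorphisms $\mathcal{R} \to A$ correspond to replicable series over $A$. The reduction of $T_g$ modulo $p$ defines a maximal ideal $\mathfrak{m} \subset \mathcal{R}$.

\begin{defn} The universal deformation ring of $T_g$ at $p$ is $R_{g,p} = \varprojlim \mathcal{R}/\mathfrak{m}^n$.
\end{defn}

If $h \in C_\MM(g)$ has order $p$, then $T_g$ and $T_{gh}$ are congruent modulo $p$, so they define a homomorphism $R_{g,p} \to \Z_p \times \Z_p$. Its image is the $\Z_p$-algebra generated by the characters of the graded pieces of the moonshine module, restricted to $\{g,gh\}$.

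\begin{thm} \label{thm:ring}
Let $g$ be as in Theorem \ref{thm:main}, and let $p \geq p_g$.
\begin{enumerate}
\item If $p$ does not divide $|C_\MM(g)|$, then $R_{g,p} = \Z_p$.
\item If $h \in C_\MM(g)$ has order $p$, then $R_{g,p}$ is free of rank two over $\Z_p$, and the map $R_{g,p} \to \Z_p \times \Z_p$ defined by $T_g$ and $T_{gh}$ is injective.
\end{enumerate}
\end{thm}
\begin{proof}
The dual of $\mathfrak{m}/(\mathfrak{m}^2+p\mathcal{R})$ is the space of first-order replicable deformations over $\F_p$. In the first case it is zero, by Theorem \ref{thm:main}. Then $R_{g,p}$ is a quotient of $\Z_p$, and $T_g$ maps it onto $\Z_p$.

In the second case, this space has dimension at most one by Theorem \ref{thm:def}, so $R_{g,p}$ is a quotient of a power series ring in one variable over $\Z_p$. A surjection onto $\F_p[\epsilon]/(\epsilon^3)$ would extend a nonzero first-order deformation to second order, and the same theorem excludes this. Hence $R_{g,p}/pR_{g,p}$ has dimension at most two. By completeness, $R_{g,p}$ is generated by two elements as a $\Z_p$-module. We saw in Lemma \ref{lem:exist} that $T_g \neq T_{gh}$, so the image of $R_{g,p}$ in $\Z_p \times \Z_p$ is free of rank two. The map onto this image is therefore an isomorphism.
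\end{proof}

For example, let $A$ be an Artinian local ring whose residue characteristic is a prime not dividing $|\MM|$. Then $J$ is the only replicable series over $A$ that is congruent to $J$ modulo the maximal ideal.

This also applies to group actions. Suppose a finite group has a faithful graded representation with graded dimension $J$, and suppose all of its graded characters are replicable. The character of an element of order $p$ is then a replicable series over $\Z_p[\zeta_p]$ that is congruent to $J$ and different from $J$, so $p$ divides $|\MM|$. This restriction can also be obtained from the genus-zero theorem of \cite{C10} and the classification of genus-zero groups. The argument here does not need the character to be modular, or even to converge.

\end{document}
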